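\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar solutions via one-dimensional oscillatory integrals]{Small self-similar solutions for nonlinear dispersive equations via one-dimensional oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Correia, Pereira and Santos on the existence and Fourier asymptotics of small self-similar solutions to the quartic Korteweg-de Vries, modified Benjamin-Ono and cubic Schr\"odinger equations. The nonlinearity is computed in physical space, so that every oscillatory integral is one-dimensional, and each solution is constructed before its asymptotic form is known. The quartic theorem is recovered in full. For the two cubic models, we show that the leading terms stated by these authors need to be corrected, and we prove the corrected theorems. In all three cases the decay of the remainder is improved.
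\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
A solution of an evolution equation is self-similar when it is fixed by the scaling symmetry. It is then determined by its value at time one, the \emph{profile}. We consider three models on the line:
\begin{itemize}
\item the quartic Korteweg-de Vries equation
\begin{equation}\label{kdv}\tag{4KdV}
v_t+v_{xxx}+(v^4)_x=0;
\end{equation}
\item the modified Benjamin-Ono equation, in which $H$ has symbol $-i\sgn\xi$ and $\sigma=\pm1$,
\begin{equation}\label{mbo}\tag{mBO}
w_t+Hw_{xx}+\sigma(w^3)_x=0;
\end{equation}
\item the cubic Schr\"odinger equation
\begin{equation}\label{nls}\tag{NLS}
iq_t+q_{xx}+|q|^2q=0.
\end{equation}
\end{itemize}
The functions
\begin{equation}\label{eq:ss}
v=t^{-\frac29}V(t^{-\frac13}x),\qquad w=t^{-\frac14}W(t^{-\frac12}x),\qquad q=t^{-\frac12}Q(t^{-\frac12}x)
\end{equation}
solve these equations for $t>0$ exactly when
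\begin{align}
V'''-\tfrac13yV'-\tfrac29V+(V^4)'&=0,\label{eq:V}\\
HW''-\tfrac12yW'-\tfrac14W+\sigma(W^3)'&=0,\label{eq:W}\\
Q''-\tfrac i2(Q+yQ')+|Q|^2Q&=0.\label{eq:Q}
\end{align}
The problem is to construct small profiles and to describe their Fourier transforms, with one derivative, at all frequencies.

\subsection{Previous works}
Correia, C\^ote and Vega obtained such a description for the modified KdV equation in \cite{CCV20} and used it to study the flow near self-similar solutions in \cite{CCV21}. Correia, Pereira and Santos \cite{CPS} carried the method of \cite{CCV20} over to the three models above. They insert an ansatz for high frequencies and find the remainder by contraction. This rests on estimates for double and triple oscillatory convolutions, which are proved region by region in \cite[Sections 5--8]{CPS}. We know of no other proof of their results. The closest works in physical space are the following.
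\begin{itemize}
\item For \eqref{kdv}, Molinet, Vento and Weissler \cite{MVW} constructed small self-similar solutions, without Fourier asymptotics. Higher powers had been treated through the profile ODE by Bona and Weissler \cite{BW}.
\item The method of \cite{MVW} allows fractional dispersion but does not reach \eqref{mbo}. Modified scattering for this equation is due to Hayashi and Naumkin \cite{HN99}.
\item For \eqref{nls}, Guti\'errez and Vega \cite{GV04,GV13} analyzed a family of ODEs which contains \eqref{eq:Q} and found the behavior of the solutions as $|y|\to\infty$.
\end{itemize}

\subsection{Main results}
Fix a real $\chi\in C^\infty(\R)$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. In the statements, $z'$ is the derivative of $z$ on $\R\setminus\{0\}$.

\begin{theorem}[The \eqref{kdv} case]\label{thm:kdv}
Let $0<\kappa\le\frac23$. For every sufficiently small $c\in\CC$, there are $A=c+O(|c|^4)$ and a real-valued self-similar solution \eqref{eq:ss} of \eqref{kdv} whose profile satisfies
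\[
e^{-i\xi^3}|\xi|^{\frac13}\widehat V(\xi)=A\chi(\xi)+\overline A\chi(-\xi)+z(\xi),
\]
where
\begin{equation}\label{eq:z}
z(-\xi)=\overline{z(\xi)},\qquad z(0^+)=c,\qquad
\|\jap\xi^\kappa z\|_{L^\infty}+\|\jap\xi^{\kappa+1}z'\|_{L^\infty}\lesssim|c|.
\end{equation}
\end{theorem}

\begin{theorem}[The \eqref{mbo} case]\label{thm:mbo}
Let $0<\kappa<\frac12$. For every sufficiently small $c\in\R$, there are $A=c+O(|c|^3)\in\CC$ and a real-valued self-similar solution \eqref{eq:ss} of \eqref{mbo} whose profile satisfies
\[
e^{i\xi|\xi|}|\xi|^{\frac12}\widehat W(\xi)=S(\xi)+z(\xi).
\]
Here $z$ obeys \eqref{eq:z}, $S(-\xi)=\overline{S(\xi)}$ and, for $\xi>0$,
\begin{gather*}
S(\xi)=\Big(A\xi^{ia}+B_2\,\xi^{2ia-2}e^{i\xi^2/2}+B_3\,\xi^{3ia-2}e^{2i\xi^2/3}\Big)\chi(\xi),\\
a=-\frac{3\sigma}{2\pi}(|A|^2+c^2),\qquad
B_2=-\frac{3\sigma}{\pi}e^{-i\pi/4}\,2^{-2ia}cA^2,\qquad
B_3=\frac{9i\sigma}{8\pi}\,3^{-3ia}A^3.
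\end{gather*}
\end{theorem}

\begin{theorem}[The \eqref{nls} case]\label{thm:nls}
Let $0<\kappa<1$. For every sufficiently small $A\in\CC$, there is a self-similar solution \eqref{eq:ss} of \eqref{nls} whose profile satisfies
\[
e^{i\xi^2}\widehat Q(\xi)=Ae^{\frac{i|A|^2}{2\pi}\log|\xi|}\chi(|\xi|)+z(\xi),
\]
where
\[
\sup_{0<|\xi|\le1}\Big(\frac{|z|}{\log(2/|\xi|)}+|\xi z'|\Big)
+\sup_{|\xi|\ge1}|\xi|^\kappa\big(|z|+|\xi z'|\big)\lesssim|A|.
\]
\end{theorem}

\begin{remark}
These statements correspond to \cite[Theorems 1.2--1.4]{CPS}, where $\sigma=1$ and $\kappa$ lies in $(\frac58,\frac23)$, $(0,\frac14)$ and $(0,\frac12)$, respectively. Theorem \ref{thm:kdv} contains the first of them. The other two cannot hold as stated in \cite{CPS}.
\begin{itemize}
\item For \eqref{mbo}, the ansatz of \cite{CPS} lacks the term $B_2$, and its values of $a$ and $B_3$ differ from ours. The missing term cannot be absorbed in $z$, as we prove in Remark \ref{rem:mbo}.
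\item For \eqref{nls}, the logarithmic phase in \cite{CPS} has opposite signs at $\xi=\pm\infty$. We prove in Remark \ref{rem:nls} that the signs must agree.
\end{itemize}
The remaining differences are notational. We read $\xi^{1/3}$ as $|\xi|^{1/3}$, as is needed for $V$ to be real. Both signs of the quadratic phases occur in \cite{CPS}, and we take the one which cancels the linear flow. We also write $\log(2/|\xi|)$ for the weight $\log|\xi|$, to avoid its zero at $|\xi|=1$.
\end{remark}

\subsection{Overview of the method}

\subsubsection{The equations in frequency.}
We keep the unknowns of \cite{CCV20,CPS}. Since $\F(yu')=-(\xi\widehat u)'$, equations \eqref{eq:V}--\eqref{eq:Q} give
\begin{align}
f'&=-3i\xi^{\frac13}e^{-i\xi^3}\F(V^4), & f&=e^{-i\xi^3}\xi^{\frac13}\widehat V, &&\xi>0,\label{eq:fV}\\
f'&=-2i\sigma\xi^{\frac12}e^{i\xi^2}\F(W^3), & f&=e^{i\xi^2}\xi^{\frac12}\widehat W, &&\xi>0,\label{eq:fW}\\
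\xi f'&=2ie^{i\xi^2}\F(|Q|^2Q), & f&=e^{i\xi^2}\widehat Q, &&\xi\neq0.\label{eq:fQ}
\end{align}
Let $Z$ be the Banach algebra of locally Lipschitz functions $f:[0,\infty)\to\CC$ with
\[
\|f\|_Z:=\|f\|_{L^\infty}+\|\jap\xi f'\|_{L^\infty}<\infty.
\]
The real profiles associated with $f\in Z$ are
\[
V[f](y)=\frac1\pi\re\int_0^\infty e^{i(y\eta+\eta^3)}\frac{f(\eta)}{\eta^{1/3}}\,d\eta,\qquad
W[f]=2\re U[f],\quad U[f](y)=\frac1{2\pi}\int_0^\infty e^{i(y\eta-\eta^2)}\frac{f(\eta)}{\eta^{1/2}}\,d\eta.
\]
We will see that $V[f]^4$ and $W[f]^3$ are integrable. For these profiles, \eqref{eq:fV} and \eqref{eq:fW} are equivalent to \eqref{eq:V} and \eqref{eq:W} in $\mathcal S'(\R)$. Indeed, negative frequencies follow by conjugation, and no Dirac mass arises at the origin because $\xi\widehat V$ and $\xi\widehat W$ are locally absolutely continuous on $\R$.

\subsubsection{Products in physical space.}
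We do not expand the right-hand sides of \eqref{eq:fV}--\eqref{eq:fQ} as convolutions. In physical space, all the oscillation of a profile is carried by one phase $\phi(y)$. Up to an error, the nonlinearity is therefore a finite sum $\sum b_ke^{ik\phi}$ with slowly varying amplitudes, and each term is transformed by a one-dimensional estimate. Expansions of this kind are familiar from final state problems, see for instance \cite{HN06}. The point here is that they are accurate enough for every $f\in Z$, with no decay assumed.

\subsubsection{Construction without an ansatz.}
For \eqref{kdv}, we can then solve \eqref{eq:fV} by Picard iteration from $f(0)=c$. The constant $A$ is just $f(\infty)$, so there is no relation between $A$ and $c$ to invert.

For \eqref{mbo}, we prove one asymptotic formula for the nonlinearity, remove its resonant term by an integrating factor and apply Schauder's theorem. No difference estimates are needed. The integrating factor and the factorization \eqref{eq:F1} of the linear group are standard tools of modified scattering \cite{HN98,HN99}. For modified KdV, a formula for the nonlinearity valid on a whole critical space appears in \cite{CCV21}.

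For \eqref{nls}, we solve the Cauchy problem for the ODE \eqref{eq:Q}, with the substitution and the conservation law of \cite{GV04}, and reach the prescribed $A$ by the intermediate value theorem.

\medskip\noindent\textbf{Organization of the paper.}
Each of Sections \ref{sec:kdv}--\ref{sec:nls} states one estimate for the nonlinearity and deduces the corresponding theorem. The three estimates are proved in Sections \ref{sec:estkdv}--\ref{sec:estnls}. Sections \ref{sec:kdv} and \ref{sec:estkdv} together form the whole proof of Theorem \ref{thm:kdv}.

\medskip\noindent\textbf{Notation and classical tools.}
We set $\F u(\xi)=\widehat u(\xi)=\int e^{-iy\xi}u(y)\,dy$ and $\jap x=(1+x^2)^{1/2}$. Complex powers are principal, and implicit constants may depend on $\kappa$ and $\chi$. Oscillatory integrals are improper integrals. Our estimates show that they converge locally uniformly, so they agree with their distributional meaning.

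We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. Let $\Phi$ be real and smooth on an interval $J$, with $|\Phi^{(n)}|\ge\mu>0$, where either $n=2$, or $n=1$ and $\Phi'$ is monotone. Then
\begin{equation}\label{eq:vdc}
\Big|\int_Je^{i\Phi}b\Big|\lesssim\mu^{-1/n}\big(\|b\|_{L^\infty(J)}+\|b'\|_{L^1(J)}\big).
\end{equation}
Stationary phase near $t=1$ \cite[Chapter VIII, \S1.3]{Stein}, with \eqref{eq:vdc} elsewhere, gives
\begin{equation}\label{eq:airy}
\int_0^\infty e^{i\lambda(t^3-3t)}dt=\sqrt{\frac{\pi i}{3\lambda}}\,e^{-2i\lambda}+O(\lambda^{-1}),\qquad\lambda\ge1.
\end{equation}
Finally, the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin} states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

\section{Self-similar solutions for 4KdV}\label{sec:kdv}

The following estimate is proved in Section \ref{sec:estkdv}.

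\begin{theorem}[Quadrilinear estimate]\label{est:kdv}
For $f_1,\dots,f_4\in Z$, the product $P=V[f_1]\cdots V[f_4]$ is integrable and
\[
|\widehat P(\xi)|\lesssim\jap\xi^{-2}\prod_{j=1}^4\|f_j\|_Z.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:kdv}]
Set
\[
\Gamma[f](\xi)=c-3i\int_0^\xi\eta^{\frac13}e^{-i\eta^3}\F\big(V[f]^4\big)(\eta)\,d\eta.
\]
By Theorem \ref{est:kdv}, the integrand is $O(\jap\eta^{-5/3}\|f\|_Z^4)$. Since $f\mapsto V[f]$ is real-linear, the same theorem applies to differences, and
\[
\|\Gamma[f]-c\|_Z\lesssim\|f\|_Z^4,\qquad
\|\Gamma[f]-\Gamma[g]\|_Z\lesssim(\|f\|_Z+\|g\|_Z)^3\|f-g\|_Z.
\]
For small $c$, $\Gamma$ is thus a contraction of the ball $\|f\|_Z\le2|c|$. Its fixed point solves \eqref{eq:fV}, with $f(0)=c$ and $|f'|\lesssim|c|^4\jap\xi^{-5/3}$. Hence $A=\lim_{\xi\to\infty}f(\xi)$ exists and $|f-A|\lesssim|c|^4\jap\xi^{-2/3}$. The function $z=f-A\chi$, extended to $\xi<0$ by conjugation, satisfies \eqref{eq:z}.
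\end{proof}

\section{Self-similar solutions for mBO}\label{sec:mbo}

Write $\N[f]=-2i\sigma\xi^{1/2}e^{i\xi^2}\F(W[f]^3)$, so that \eqref{eq:fW} reads $f'=\N[f]$. The next result is proved in Section \ref{sec:estmbo}.

\begin{theorem}[Expansion of the cubic term]\label{est:mbo}
Let $0<\kappa<\frac12$ and $f\in Z$.
\begin{enumerate}
\item[(i)] One has $\|W[f]^3\|_{L^1}\lesssim\|f\|_Z^3$. If $(f_n)$ is bounded in $Z$ and $f_n\to f$ locally uniformly, then $W[f_n]^3\to W[f]^3$ in $L^1$.
\item[(ii)] If $c=f(0)$ is real then, for $\xi\ge1$,
\begin{multline}\label{eq:N}
\N[f](\xi)=-\frac{3i\sigma}{2\pi\xi}\Big[\big(|f(\xi)|^2+c^2\big)f(\xi)+2e^{-i\pi/4}c\,f(\xi/2)^2e^{i\xi^2/2}-if(\xi/3)^3e^{2i\xi^2/3}\Big]\\
+O\big(\|f\|_Z^3\,\xi^{-1-\kappa}\big).
\end{multline}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mbo}]
\textit{Step 1. The integrating factor.} Suppose that $f(0)=c$ and $\|f\|_Z\lesssim|c|$. Define
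\[
\theta_f(\xi)=-\frac{3\sigma}{2\pi}\int_0^\xi\big(|f(\eta)|^2+c^2\big)\chi(\eta)\frac{d\eta}\eta,\qquad
R_f=e^{-i\theta_f}\big(\N[f]-i\theta_f'f\big).
\]
The phase $\theta_f$ is real and $|\theta_f'|\lesssim c^2\jap\xi^{-1}$. By Theorem \ref{est:mbo}, $R_f=O(|c|^3)$ on $[0,1]$. On $[1,\infty)$, up to $O(|c|^3\xi^{-1-\kappa})$, it is a sum of two terms $m(\xi)\xi^{-1}e^{i\lambda\xi^2}$, with $\lambda\in\{\frac12,\frac23\}$ and $\|m\|_Z\lesssim|c|^3$. One integration by parts shows that the integral of such a term over $[\xi,\infty)$ is $O(|c|^3\xi^{-2})$. Therefore
\begin{equation}\label{eq:R}
|R_f(\xi)|\lesssim|c|^3\jap\xi^{-1},\qquad\Big|\int_\xi^\infty R_f\Big|\lesssim|c|^3\jap\xi^{-\kappa},\qquad\xi\ge0.
\end{equation}

\textit{Step 2. Existence.} The set $\mathcal B=\{f\in Z:f(0)=c,\ \|f\|_Z\le2|c|\}$ is convex. By the Arzel\`a--Ascoli theorem, it is compact for locally uniform convergence on $[0,\infty)$. For $f\in\mathcal B$, let
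\[
\Gamma[f](\xi)=e^{i\theta_f(\xi)}\Big(c+\int_0^\xi R_f\Big),\qquad\text{so that}\qquad
\Gamma[f]'=i\theta_f'\Gamma[f]+e^{i\theta_f}R_f.
\]
By \eqref{eq:R}, $\|\Gamma[f]\|_Z\le|c|+C|c|^3$, so $\Gamma$ maps $\mathcal B$ into itself for small $c$. It is continuous by Theorem \ref{est:mbo}(i). The Schauder--Tychonoff theorem provides a fixed point $f$, and the formula for $\Gamma[f]'$ becomes $f'=\N[f]$.

\textit{Step 3. Asymptotics.} Since $(e^{-i\theta_f}f)'=R_f$, \eqref{eq:R} gives
\begin{equation}\label{eq:A0}
e^{-i\theta_f}f=A_0+O(|c|^3\jap\xi^{-\kappa}),\qquad A_0=c+O(|c|^3).
\end{equation}
Put $a=-\frac{3\sigma}{2\pi}(|A_0|^2+c^2)$ and let $\xi\ge1$. Then $\theta_f'=a/\xi+O(c^4\xi^{-1-\kappa})$, whence $\theta_f=a\log\xi+\theta_0+O(c^4\xi^{-\kappa})$ for some real $\theta_0=O(c^2)$. With $A=e^{i\theta_0}A_0$, we obtain
\[
f(\xi)=A\xi^{ia}+O(|c|^3\xi^{-\kappa})=S(\xi)+O(|c|^3\xi^{-\kappa}).
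\]
Inserting the first equality in \eqref{eq:N}, we find, for $\xi\ge3$,
\[
\xi f'=iaA\xi^{ia}+iB_2\xi^{2ia}e^{i\xi^2/2}+\tfrac{4i}3B_3\xi^{3ia}e^{2i\xi^2/3}+O(|c|^3\xi^{-\kappa})=\xi S'+O(|c|^3\xi^{-\kappa}).
\]
On $[0,3]$, the functions $f$, $S$ and their derivatives are $O(|c|)$. Thus $z=f-S$ satisfies \eqref{eq:z}.
\end{proof}

\begin{remark}\label{rem:mbo}
The term $B_2$ is necessary for small $c\ne0$, for either sign $\sigma$. Suppose, as in \cite[Theorem 1.3]{CPS}, that \eqref{eq:fW} has a solution
\[
f=\big(A\xi^{ia}+B\xi^{3ia-2}e^{2i\xi^2/3}\big)\chi+z,
\]
with some $A,B\in\CC$, $a\in\R$, and with $z$ satisfying \eqref{eq:z} for some $\kappa>0$. Then $f\in Z$, so \eqref{eq:N} applies. The functions $\xi^{ia}$, $\xi^{2ia}e^{i\xi^2/2}$ and $\xi^{3ia}e^{2i\xi^2/3}$ are asymptotically orthonormal in $L^2(n,n+1)$ as $n\to\infty$. We may therefore compare their coefficients in $\xi f'=\xi\N[f]$. The second gives $A=0$, and then the third gives $B=0$. Hence $f=z$ tends to zero and $\|f\|_Z\lesssim|c|$, which contradicts \eqref{eq:A0}.
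\end{remark}

\section{Self-similar solutions for NLS}\label{sec:nls}

As in \cite{GV04}, set $Q=e^{iy^2/4}p$. Equation \eqref{eq:Q} becomes
\begin{equation}\label{eq:p}
p''+\tfrac{iy}2p'+|p|^2p=0,
\end{equation}
which conserves $\eps^4:=2|p'|^2+|p|^4$. Every solution is therefore global, with $|p|\le\eps$ and $|p'|\le\eps^2$. Here and in Section \ref{sec:estnls}, constants may depend on an upper bound for $\eps$. The next lemma is a form of the asymptotics in \cite{GV04}, for which we give a direct proof.

\begin{lemma}\label{lem:ode}
Every solution of \eqref{eq:Q} can be written as $Q=L+e^{iy^2/4}h$, where
\begin{equation}\label{eq:Lh}
|L|+\jap y|L'|\lesssim\eps^2\jap y^{-1},\qquad|h|\lesssim\eps,\qquad|h'|\lesssim\eps^2\jap y^{-1}.
\end{equation}
Moreover, there are $h_\pm\in\CC$, which are equal if $Q$ is even, such that
\begin{equation}\label{eq:h}
h(y)=h_\pm|y|^{2i|h_\pm|^2}+O(\eps^2|y|^{-1}),\qquad\pm y\ge1.
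\end{equation}
\end{lemma}

\begin{proof}
Let $r=e^{iy^2/4}p''$. By \eqref{eq:p} and its derivative,
\[
|r|\lesssim\eps^2\jap y,\qquad|r'|=\big|\tfrac i2p'+(|p|^2p)'\big|\lesssim\eps^2.
\]
Thus $L=-4\chi(|y|)y^{-2}r$ satisfies \eqref{eq:Lh}. For $h=p-e^{-iy^2/4}L$ and $|y|\ge1$, \eqref{eq:p} gives
\[
h'=p'-\frac{2i}yp''-e^{-iy^2/4}L'=\frac{2i}y|p|^2p+O(\eps^2y^{-2})=\frac{2i}y|h|^2h+O(\eps^2y^{-2}).
\]
Since $h'=O(\eps^2)$ on $[-1,1]$, \eqref{eq:Lh} follows. The same identity shows that $|h|'=O(\eps^2y^{-2})$, so $|h|=\rho_\pm+O(\eps^2/|y|)$ on $\pm y\ge1$ for some $\rho_\pm\ge0$. Consequently $(|y|^{-2i\rho_\pm^2}h)'=O(\eps^2y^{-2})$, which yields \eqref{eq:h}.
\end{proof}

Set $\gamma=e^{-i\pi/4}/\sqrt{4\pi}$. The following result is proved in Section \ref{sec:estnls}.

\begin{theorem}[Passage to frequency space]\label{est:nls}
Let $0<\kappa<1$, and let $Q$, $h$ be as in Lemma \ref{lem:ode}. Then $\widehat Q$ is locally integrable and, for $|\xi|\ge1$,
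\[
\big|\gamma e^{i\xi^2}\widehat Q(\xi)-h(2\xi)\big|+\big|\gamma e^{i\xi^2}\F(|Q|^2Q)(\xi)-(|h|^2h)(2\xi)\big|\lesssim\eps^2|\xi|^{-\kappa}.
\]
For $0<|\xi|\le1$, one has $|\F(|Q|^2Q)(\xi)|\lesssim\eps^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
For $\eps\in[0,1]$, solve \eqref{eq:p} with $p(0)=\eps$ and $p'(0)=0$. This solution is even. Put $\rho(\eps)=|h_+|$. By Lemma \ref{lem:ode}, $|p(y)|=\rho(\eps)+O(\eps^2/y)$ for $y\ge1$. Letting $y\to\infty$ shows that $\rho$ is a uniform limit of continuous functions of $\eps$. Taking $y=1$ shows that $\rho(\eps)=\eps+O(\eps^2)$. For small $A$, we can therefore choose $\eps\le2|\gamma A|$ with $\rho(\eps)=|\gamma A|$.

Let $S(\xi)=A|\xi|^{i|A|^2/(2\pi)}\chi(|\xi|)$, and note that $2\rho^2=|A|^2/(2\pi)$. After multiplying $p$ by a constant of modulus one, \eqref{eq:h} reads $h(2\xi)=\gamma S(\xi)+O(\eps^2/|\xi|)$ for $|\xi|\ge1$. By Theorem \ref{est:nls} and \eqref{eq:fQ}, the function $f=e^{i\xi^2}\widehat Q$ satisfies
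\[
f=S+O(\eps^2|\xi|^{-\kappa}),\qquad
\xi f'=2i\rho^2S+O(\eps^2|\xi|^{-\kappa})=\xi S'+O(\eps^2|\xi|^{-\kappa}),\qquad|\xi|\ge1.
\]
For $0<|\xi|\le1$, the same two results give $|\xi f'|\lesssim\eps^2$. Integrating from $\pm1$, we get $|f|\lesssim|A|\log(2/|\xi|)$ there. Hence $z=f-S$ has the required bounds.
\end{proof}

\begin{remark}\label{rem:nls}
Lemma \ref{lem:ode} and Theorem \ref{est:nls} require neither evenness nor smallness. Every solution of \eqref{eq:Q} thus satisfies $e^{i\xi^2}\widehat Q=A_\pm|\xi|^{i|A_\pm|^2/(2\pi)}+o(1)$ as $\xi\to\pm\infty$, for some $A_\pm\in\CC$. This rules out the opposite signs in \cite[Theorem 1.4]{CPS}, unless $A=0$.
\end{remark}

\section{Multilinear estimates for 4KdV}\label{sec:estkdv}

Let $\phi(y)=2(|y|/3)^{3/2}$. We say that a function on $\R$ is \emph{of type $m$} if it is a finite sum
\begin{equation}\label{eq:type}
\sum_{k\in\mathbb Z}b_ke^{ik\phi}+r,\qquad\text{with}\quad|b_k|+\jap y|b_k'|\lesssim\jap y^m,\quad|r|\lesssim\jap y^{m-\frac7{12}},
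\end{equation}
where the $b_k$ are locally Lipschitz. Types add under multiplication.

\begin{lemma}\label{lem:airy}
If $\|f\|_Z\le1$, then $V[f]\in C^2(\R)$ and $V[f]^{(j)}$ is of type $\frac j2-\frac5{12}$ for $j=0,1,2$, with harmonics $|k|\le1$ and constants independent of $f$.
\end{lemma}

\begin{proof}
We first subtract $f(0)e^{-i\eta^3-\eta}$ from $f$. Its contribution to $V[f]$ is a constant multiple of $\re\big(f(0)(1-iy)^{-2/3}\big)$, whose derivatives we put in $b_0$. It remains to study
\[
I_j(y)=\int_0^\infty e^{i(y\eta+\eta^3)}G_j(\eta)\,d\eta,\qquad
G_j(\eta)=(i\eta)^j\eta^{-\frac13}\big(f(\eta)-f(0)e^{-i\eta^3-\eta}\big),
\]
where
\[
G_j(0)=0,\qquad|G_j|\lesssim\jap\eta^{j-\frac13},\qquad|G_j'|\lesssim\eta^{-\frac13}\jap\eta^{j-1}.
\]
Since $\eta^2+\jap y\gtrsim\jap\eta^j\jap y^{1-j/2}$, we have
\begin{equation}\label{eq:G}
\int_0^\infty\frac{|G_j'(\eta)|}{\eta^2+\jap y}\,d\eta\lesssim\jap y^{\frac j2-1}.
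\end{equation}
We now integrate by parts once, against a primitive $E$ of the exponential.

For $y\ge-3$, take $E(\eta)=-\int_\eta^\infty e^{i(yt+t^3)}dt$. Then $|E|\lesssim(\eta^2+\jap y)^{-1}$ by \eqref{eq:vdc} with $n=1$; when $y\le1$, the part $t\le2$ is bounded trivially. Hence $I_j=-\int EG_j'=O(\jap y^{j/2-1})$.

For $y=-3s^2$ with $s>1$, keep this $E$ on $\eta>s$ and take $E(\eta)=\int_0^\eta e^{i(yt+t^3)}dt$ on $\eta<s$. We apply \eqref{eq:vdc} with $n=1$, and also with $n=2$ on $t\ge s/2$, to get
\[
|E(\eta)|\lesssim\min\big(|\eta^2-s^2|^{-1},\,s^{-\frac12}\big).
\]
The jump $E(s^-)-E(s^+)$ is the integral of the exponential over $(0,\infty)$, which is $s$ times \eqref{eq:airy} with $\lambda=s^3$. Therefore
\[
I_j(y)=\Big(\sqrt{\frac{\pi i}{3s}}\,e^{-2is^3}+O(s^{-2})\Big)G_j(s)-\int_0^\infty EG_j'\,d\eta.
\]
In the last integral, the interval $[s/2,2s]$ contributes $O(s^{j-4/3}\cdot s^{-1}\log(2s))=O(s^{j-2})$. Its complement is controlled by \eqref{eq:G}.

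In both cases the boundary term at a large $\eta$ is $O(\eta^{j-7/3})$, locally uniformly in $y$. So the integrals converge locally uniformly and $I_j=I_0^{(j)}$. Altogether, with $s=(|y|/3)^{1/2}$,
\[
I_j(y)=\chi(-y/3)\sqrt{\frac{\pi i}{3s}}\,G_j(s)\,e^{-i\phi(y)}+O\big(\jap y^{\frac j2-1}\big),\qquad y\in\R.
\]
The amplitude and its image under $y\partial_y=\frac12s\partial_s$ vanish for $y>-\frac32$ and are $O(s^{j-5/6})$. This is \eqref{eq:type} with $m=\frac j2-\frac5{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est:kdv}]
We may assume that $\|f_j\|_Z\le1$. By Lemma \ref{lem:airy}, $P$ is of type $-\frac53$, so $\|P\|_{L^1}\lesssim1$. By the Leibniz rule, $P''$ is of type $-\frac23$. It suffices to show that each term in its decomposition \eqref{eq:type} has a bounded Fourier transform on $|\xi|\ge1$.

The remainder is $O(\jap y^{-5/4})$, hence integrable. For $k=0$, we have $|\xi\widehat{b_0}|\le\|b_0'\|_{L^1}\lesssim1$. For $k\neq0$ and $R\ge1$, the second derivative of $k\phi(y)-y\xi$ has size $R^{-1/2}$ on $R\le|y|\le2R$, whatever the value of $\xi$. By \eqref{eq:vdc},
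\[
\Big|\int_{R\le|y|\le2R}e^{i(k\phi(y)-y\xi)}b_k(y)\,dy\Big|\lesssim R^{\frac14-\frac23}.
\]
We sum over $R=1,2,4,\dots$ and bound the integral over $[-1,1]$ trivially.
\end{proof}

\section{Multilinear estimates for mBO}\label{sec:estmbo}

\subsection{Linear bounds}
For a fixed real $\lambda\ne0$, let $T_\lambda$ be the convolution with $\sqrt{\lambda/(\pi i)}\,e^{i\lambda x^2}$. It is the Fourier multiplier $e^{-i\xi^2/(4\lambda)}$, so it commutes with derivatives and is unitary on $L^2$.

\begin{lemma}\label{lem:T}
Let $g$ be bounded and locally absolutely continuous on $\R$, with $g'\in L^1+L^2$. Then
\begin{equation}\label{eq:T1}
|T_\lambda g(x)-g(x)|\lesssim\int\frac{|g'(s)|}{\jap{x-s}}\,ds\lesssim\|g'\|_{L^2}.
\end{equation}
If $\dist(\Omega,\supp g)\ge d\ge1$, then
\begin{equation}\label{eq:T2}
\|T_\lambda g\|_{L^2(\Omega)}\lesssim d^{-1}\|g'\|_{L^2}.
\end{equation}
\end{lemma}

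\begin{proof}
Let $K$ be the odd function equal to $-\sqrt{\lambda/(\pi i)}\int_x^\infty e^{i\lambda s^2}ds$ for $x>0$. Away from the origin it is a primitive of the kernel, and $K(0^\pm)=\mp\frac12$. Integrating by parts gives
\[
T_\lambda g=g+K*g',\qquad K(x)=C_\lambda x^{-1}e^{i\lambda x^2}+O(|x|^{-3})\quad\text{for }|x|\ge1.
\]
In particular $|K|\lesssim\jap x^{-1}$, which proves \eqref{eq:T1}. On $\Omega$ we have $T_\lambda g=(K\mathbf 1_{|x|\ge d})*g'$. The Fourier transform of $K\mathbf 1_{|x|\ge d}$ is $O(d^{-1})$, by \eqref{eq:vdc} with $n=2$, so \eqref{eq:T2} follows from Plancherel's theorem.
\end{proof}

Completing the square gives
\begin{equation}\label{eq:F1}
\frac1{2\pi}\int e^{i(y\eta-\eta^2)}g(\eta)\,d\eta=\gamma e^{iy^2/4}(T_{-1}g)(y/2),\qquad\gamma=\frac{e^{-i\pi/4}}{\sqrt{4\pi}}.
\end{equation}
In the same way, for a fixed $k\ne0$, \eqref{eq:T1} with $\lambda=k/4$ gives
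\begin{equation}\label{eq:F2}
\F\big(e^{iky^2/4}b\big)(\xi)=\sqrt{\frac{4\pi i}k}\,e^{-i\xi^2/k}\,b(2\xi/k)+O\Big(\int\frac{|b'(y)|}{\jap{y-2\xi/k}}\,dy\Big).
\end{equation}
From now on, functions on $[0,\infty)$ are extended by zero.

\begin{lemma}\label{lem:U}
If $\|f\|_Z\lesssim1$, then $|U[f](y)|\lesssim\jap y^{-1/2}$ and, for $|y|\ge1$,
\[
U[f](y)=\frac{f(0)}{\sqrt{4\pi(1-iy)}}+\mathbf 1_{y>0}\,\frac{e^{-i\pi/4}}{\sqrt{2\pi y}}\,f(y/2)\,e^{iy^2/4}+O(|y|^{-1}).
\]
\end{lemma}

\begin{proof}
The first term is exactly $U[f(0)e^{i\eta^2-\eta}]$. The rest of $U[f]$ is given by \eqref{eq:F1} with $g=\eta^{-1/2}(f-f(0)e^{i\eta^2-\eta})$. Here $g(0)=0$, $|g|\lesssim\jap\eta^{-1/2}$ and $|g'|\lesssim\eta^{-1/2}\jap\eta^{-1}$. Splitting the integral in \eqref{eq:T1} at $|x-s|=|x|/2$, we get $T_{-1}g=g+O(\jap x^{-1})$. Both claims follow.
\end{proof}

For $N\ge1$, let $f_{>N}=\chi(\cdot/N)f$ and $f_{<N}=f-f_{>N}$. They are supported in $[N/2,\infty)$ and $[0,N]$, respectively. If $\|f\|_Z\lesssim1$, then both are bounded in $Z$ uniformly in $N$, and
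\begin{equation}\label{eq:high}
\|\eta^{-\frac12}f_{>N}\|_{L^\infty}\lesssim N^{-\frac12},\qquad\|(\eta^{-\frac12}f_{>N})'\|_{L^2}\lesssim N^{-1}.
\end{equation}

\subsection{Bounds for the cubic term}

\begin{proof}[Proof of Theorem \ref{est:mbo}]
The bound in (i) follows from Lemma \ref{lem:U}. For the convergence, note that $U[(f_n-f)_{<N}]\to0$ for each fixed $N$, while $U[(f_n-f)_{>N}]=O(N^{-1/2})$ by \eqref{eq:T1}, \eqref{eq:F1} and \eqref{eq:high}. Thus $W[f_n]\to W[f]$ pointwise, and dominated convergence applies.

For (ii), we may assume by homogeneity that $\|f\|_Z=1$, and by (i) that $\xi\ge64$. Let $W=W[f]$ and $\psi(y)=\chi(8|y|/\xi)$. We split $W^3=(1-\psi)W^3+\psi W^3$.

\textit{Step 1. The region $|y|\le\xi/8$.} Write $W=W_0+W_1$, with $W_0=W[f_{<\xi/4}]$ and $W_1=W[f_{>\xi/4}]$. The function $\F(W_0^3)$ is bounded and supported in $[-3\xi/4,3\xi/4]$. Since $1-\psi$ is a fixed test function dilated by $\xi$,
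\[
\big|\F\big((1-\psi)W_0^3\big)(\xi)\big|\lesssim\int_{|\zeta|\ge\xi/4}|\F(1-\psi)(\zeta)|\,d\zeta\lesssim\xi^{-2}.
\]
When $|y|\le\xi/8$, the point $y/2$ is at distance at least $\xi/16$ from the support of $f_{>\xi/4}$. By \eqref{eq:T2}, \eqref{eq:F1} and \eqref{eq:high}, $\|W_1\|_{L^2(|y|\le\xi/8)}\lesssim\xi^{-2}$. As $|W^3-W_0^3|\lesssim\jap y^{-1}|W_1|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:inner}
\F\big((1-\psi)W^3\big)(\xi)=O(\xi^{-2}).
\end{equation}

\textit{Step 2. The region $|y|\ge\xi/16$.} Now cut at $N=\xi/64$, and write
\[
W=L+he^{iy^2/4}+\overline he^{-iy^2/4},\qquad L=W[f_{<N}],\quad h=e^{-iy^2/4}U[f_{>N}].
\]
Lemma \ref{lem:U} gives $|L|+|h|\lesssim\jap y^{-1/2}$. We claim that
\begin{equation}\label{eq:slow}
\|h'\|_{L^2}+\|L'\|_{L^2(|y|\ge\xi/16)}\lesssim\xi^{-1}\sqrt{\log\xi}.
\end{equation}
For $h$, this follows from \eqref{eq:F1}, \eqref{eq:high} and the unitarity of $T_{-1}$. For $L$, \eqref{eq:F1} gives $|L'(y)|\lesssim|T_{-1}G(y/2)|$, where $G=\eta^{1/2}f_{<N}$. Put $G_1=\chi(\xi\eta)G$. Then $\|G-G_1\|_{L^2}\lesssim\xi^{-1}$, so this part is again handled by unitarity. The function $G_1$ is supported in $[1/(2\xi),N]$ and $|G_1'|\lesssim\eta^{-1/2}$, whence $\|G_1'\|_{L^2}\lesssim\sqrt{\log\xi}$. Since $|y/2|\ge2N$, \eqref{eq:T2} with $d=N$ proves the claim.

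\textit{Step 3. The harmonics.} We have $\psi W^3=\sum_{|k|\le3}b_ke^{iky^2/4}$, where $b_{-k}=\overline{b_k}$ and
\[
b_0=\psi(L^3+6L|h|^2),\qquad b_1=3\psi(L^2+|h|^2)h,\qquad b_2=3\psi Lh^2,\qquad b_3=\psi h^3.
\]
By \eqref{eq:slow} and the bound $\||y|^{-1/2}\psi'\|_{L^2}\lesssim\xi^{-1}$, we get $\|yb_k'\|_{L^2}\lesssim\xi^{-1}\sqrt{\log\xi}$. As $b_k$ is supported in $|y|\ge\xi/16$,
\[
\|b_k'\|_{L^2}+\xi^{-\frac12}\|b_k'\|_{L^1}\lesssim\xi^{-2}\sqrt{\log\xi}\lesssim\xi^{-\frac32-\kappa}.
\]
We use $|\xi\widehat{b_0}|\le\|b_0'\|_{L^1}$ for $k=0$ and \eqref{eq:F2} for $k\ne0$. Together with \eqref{eq:inner}, this gives
\[
\F(W^3)(\xi)=\sum_{1\le|k|\le3}\sqrt{\frac{4\pi i}k}\,e^{-i\xi^2/k}\,b_k(2\xi/k)+O(\xi^{-\frac32-\kappa}).
\]
At $y=2\xi/k$ we have $\psi=1$ and $|y/2|>N$, and we read off $L$ and $h$ from Lemma \ref{lem:U}. If $k<0$, then $h=O(\xi^{-1})$, so $b_k=O(\xi^{-2})$. If $k>0$, then, because $c$ is real,
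\[
L=\sqrt{\frac k{4\pi\xi}}\,c+O(\xi^{-1}),\qquad h=\sqrt{\frac k{4\pi\xi}}\,e^{-i\pi/4}f(\xi/k)+O(\xi^{-1}).
\]
Up to $O(\xi^{-2})$, the terms $k=1,2,3$ of the sum are therefore $\frac3{4\pi}\xi^{-3/2}e^{-i\xi^2/k}$ times
\[
\big(c^2+|f(\xi)|^2\big)f(\xi),\qquad2e^{-i\pi/4}c\,f(\xi/2)^2,\qquad-if(\xi/3)^3,
\]
respectively. Multiplying by $-2i\sigma\xi^{1/2}e^{i\xi^2}$, we obtain \eqref{eq:N}.
\end{proof}

\section{Multilinear estimates for NLS}\label{sec:estnls}

\begin{proof}[Proof of Theorem \ref{est:nls}]
For a bounded amplitude $b$ with $|b'|\lesssim\eps^2\jap y^{-1}$, the error in \eqref{eq:F2} is
\[
O\big(\eps^2\jap\xi^{-1}\log(2+|\xi|)\big)=O(\eps^2\jap\xi^{-\kappa}).
\]
By \eqref{eq:Lh}, this applies to $b=h$. Also $L\in L^2$ and $|\xi\widehat L|\le\|L'\|_{L^1}\lesssim\eps^2$. Since $\sqrt{4\pi i}=\gamma^{-1}$, the assertions on $\widehat Q$ follow.

Next, $|Q|^2Q=\sum_{k=-1}^2b_ke^{iky^2/4}$, with
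\[
b_{-1}=L^2\overline h,\qquad b_0=(|L|^2+2|h|^2)L,\qquad b_1=(|h|^2+2|L|^2)h,\qquad b_2=h^2\overline L.
\]
By \eqref{eq:Lh},
\begin{equation}\label{eq:bk}
|b_1|\lesssim\eps^2,\qquad|b_1'|\lesssim\eps^2\jap y^{-1},\qquad|b_k|+\jap y|b_k'|\lesssim\eps^2\jap y^{-1}\quad(k\ne1).
\end{equation}
For $|\xi|\ge1$, we use $|\xi\widehat{b_0}|\le\|b_0'\|_{L^1}$ and apply \eqref{eq:F2} to the other harmonics. Every resulting term is $O(\eps^2|\xi|^{-\kappa})$, except for $\gamma^{-1}e^{-i\xi^2}(|h|^2h)(2\xi)$, as claimed.

For $0<|\xi|\le1$, let $\psi(y)=\chi(|\xi y|)$. Since $|\psi'|\lesssim\jap y^{-1}$, the amplitudes $\psi b_k$ also satisfy \eqref{eq:bk}. The harmonics $k\ne0$ of $\psi|Q|^2Q$ thus contribute $O(\eps^2)$, by \eqref{eq:F2}. So does the harmonic $k=0$, because $\|(\psi b_0)'\|_{L^1}\lesssim\eps^2|\xi|$. Finally, \eqref{eq:p} says that $|Q|^2Q=-(e^{iy^2/4}p')'$, and hence
\[
\big|\F\big((1-\psi)|Q|^2Q\big)(\xi)\big|\le\|p'\|_{L^\infty}\big\|\partial_y\big(e^{-iy\xi}(1-\psi)\big)\big\|_{L^1}\lesssim\eps^2.\qedhere
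\]
\end{proof}

\end{document}
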